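# Validity of the traveling-wave Ansatz for the Kardar–Parisi–Zhang equation with general moving noise terms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Kardar–Parisi–Zhang equation on $\mathbb R^d$ with a moving noise term $\eta(x+ct)$. For every bounded measurable $\eta$, in every dimension and for all initial data of linear growth, the interface is locally close to a traveling wave for all but $O(\log T)$ of the time up to $T$. This bound is optimal. The exceptional times still have density zero when $\eta=o(|x|^{1/2})$, and the exponent $1/2$ is sharp. Gaussian white and pink noise on the line are included. If $\eta$ is bounded and a mean growth velocity exists, there are no large exceptional times. The main tool is a one-sided bound on the acceleration of the interface that needs no smoothness of the noise.

## 1. Introduction

The standard continuum model of a growing surface is the Kardar–Parisi–Zhang (KPZ) equation [1]. When the disorder is carried along the substrate at constant velocity, it reads

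$$u_t=\nu\Delta u+\frac{\lambda}{2}|\nabla u|^2+\eta(x+ct),\qquad x\in\mathbb R^d. \tag{1}$$

Here $u$ is the height, $\nu>0$ the surface tension, $\lambda\ne0$ the strength of lateral growth, and $c\in\mathbb R^d$.

Barna, Bognár, Guedda, Hriczó and Mátyás [2] applied the traveling-wave Ansatz to (1) for $d=1$ and expressed the profiles by special functions for six noise terms. They found no closed form for Gaussian or exponential terms, and they left two-dimensional surfaces for later work. Their method does not decide whether a growing interface ever takes the shape of a traveling wave.

The known answers to that question need structure in $\eta$. Newman and Kallabis [3] solved the case of a localized source at rest. Barles and Souganidis [4], and Cagnetti, Gomes, Mitake and Tran [5], proved convergence for periodic problems. Barles, Quaas and Rodríguez-Paredes [6] did so for confining terms. For stationary random terms, Lions and Souganidis [7] and Kosygina, Rezakhanlou and Varadhan [8] obtained the mean growth velocity, which does not control the local profile.

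The closest general results concern related problems. Gallay and Slijepčević [9] proved convergence on average to equilibria for systems with local energy dissipation, in dimensions one and two. Gallay and Scheel [10] showed that limit sets of the unforced Burgers equation can contain nonstationary solutions. For linear equations, Korányi and Taylor [11] separated variables in minimal positive ancient solutions. Davies [12] proved a ratio limit in time for symmetric heat kernels. In the nonsymmetric case Pinchover [13] obtained it along a sequence of times.

In this paper we justify the Ansatz in all dimensions, with no periodicity, stationarity, decay or smoothness of $\eta$. We also find the optimal size of the set of times at which it fails. To our knowledge both results are new.

Our key estimate is in the spirit of the inequalities of Oleinik and of Li and Yau [14]. Their proofs differentiate the equation in space and would need derivatives of $\eta$. We differentiate in time only, and combine convexity with a weak Harnack inequality, as in the Evans–Krylov argument [17]. The step from an almost monotone growth rate to a ratio limit, used in Section 4.3, goes back to Kesten [15].

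## 2. Theory

### 2.1 The moving frame and the main estimate

Put $\omega=x+ct$ and $u=\frac{2\nu}{\lambda}U(\omega,\nu t)$. After renaming $\nu t$, $c/\nu$ and $\lambda\eta/(2\nu^2)$ as $t$, $c$ and $\eta$, equation (1) becomes

$$U_t=\Delta U+|\nabla U|^2-c\cdot\nabla U+\eta(\omega). \tag{2}$$

A *traveling wave* with growth velocity $E$ is a solution $f(\omega)+Et$, so that

$$\Delta f+|\nabla f|^2-c\cdot\nabla f+\eta=E. \tag{3}$$

The equations solved in [2] are the case $d=1$, $E=0$. The Hopf–Cole substitution $\psi=e^{f-c\cdot\omega/2}$ gives $(\Delta+\eta)\psi=(E+|c|^2/4)\psi$. By the Allegretto–Piepenbrink theorem [18], waves on all of $\mathbb R^d$ exist exactly when

$$E\ge E_*:=\Sigma-|c|^2/4,\qquad \Sigma:=\sup\operatorname{spec}(\Delta+\eta).$$

The islands of [2] arise from solutions $\psi$ that change sign.

We measure the failure of the Ansatz by

$$D_R(t)=\max_{|\omega|\le R}U_t(\omega,t)-\min_{|\omega|\le R}U_t(\omega,t).$$

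Thus $D_R(t)\le\varepsilon$ means that, for some $E$, the profile $U(\cdot,t)$ solves (3) in the ball $B_R$ with error at most $\varepsilon/2$.

To include white noise later, we treat the more general equation

$$U_t=\Delta U+|\nabla U|^2+b(\omega)\cdot\nabla U+g(\omega) \tag{4}$$

with measurable, locally bounded $b$ and $g$. A solution is $U=\log Z$, where $Z>0$ solves $Z_t=\Delta Z+b\cdot\nabla Z+gZ$ in $W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$. Time derivatives of $Z$ solve the same equation, so $\nabla U$, $U_t$ and $U_{tt}$ are continuous. For continuous initial data $U_0$ we take the Feynman–Kac solution, which is the increasing limit of the Dirichlet solutions in large balls.

Assume that, for a locally bounded function $k\ge1$ with $k(\omega)=o(|\omega|)$,

$$|b|\le k,\qquad |g|\le k^2,\qquad |U_0|\le(1+|\omega|)k. \tag{5}$$

Set $K_T=\sup_\omega\big(k(\omega)-|\omega|/(100T)\big)$.

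**Theorem 1.** *Assume (5). Let $T\ge1$ and $K=K_T$. On $B_{KT}\times[T/2,3T]$,*

$$|\nabla U|\le C_1K,\qquad |U_t|\le C_1K^2,\qquad U_{tt}\ge-C_1K^2/T. \tag{6}$$

*For all $0<R\le KT$ and $\varepsilon>0$,*

$$\big|\{t\in[T,2T]:D_R(t)>\varepsilon\}\big|\le C_2\,\frac{K^3R}{\varepsilon^2}. \tag{7}$$

*The constants $C_1$ and $C_2$ depend only on $d$.*

**Corollary 2.** *Let $U$ solve (2), with $\eta$ and $U_0/(1+|\omega|)$ bounded. For $R\ge1$, $0<\varepsilon\le1$ and $T\ge2$,*

$$\big|\{0<t\le T:D_R(t)>\varepsilon\}\big|\le C\,R\,\varepsilon^{-2}\log T, \tag{8}$$

*where $C$ depends only on $d$, $|c|$ and the two bounds.*

*Moreover, fix $R$ and $\varepsilon$. For every $t\le T$ outside a set of measure $O(\log T)$, there is a Lipschitz solution $(f,E)$ of (3) on $\mathbb R^d$ with*

$$|U(\omega,t+s)-f(\omega)-Es|\le\varepsilon\qquad(|\omega|\le R,\ 0\le s\le R). \tag{9}$$

### 2.2 A lower bound for the acceleration

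We use three standard facts. Write $\mathcal L=\partial_t-\Delta-a\cdot\nabla$, $Q_r=B_r\times(-r^2,0]$ and $Q_r'=B_{r/2}\times(-r^2,-r^2/2)$.

**(A)** If $|a|\le1/r$, $W\ge0$ and $\mathcal LW\ge0$ in $Q_r$, then

$$\frac1{|Q_r'|}\int_{Q_r'}(W+r^2\mathcal LW)\le C(d)\,W(0,0).$$

This follows from Duhamel's formula and Aronson's lower bound [16]: the Dirichlet Green function satisfies $G(0,0;\cdot)\ge r^{-d}/C(d)$ on $Q_r'$.

**(B)** If $Z>0$ solves $\Delta Z+b\cdot\nabla Z+qZ=0$ in $B_r$ and $r|b|+r^2|q|\le A$, then $|\nabla\log Z(0)|\le C(d,A)/r$. This is Harnack's inequality combined with the interior gradient estimate [17].

**(C)** If $F''\ge-A$ on $[t-h,t+h]$, then

$$\frac{F(t)-F(t-h)}h-\frac{Ah}2\le F'(t)\le\frac{F(t+h)-F(t)}h+\frac{Ah}2.$$

Let $U$ be a smooth solution of (4), and put $v=U_t$ and $a=2\nabla U+b$. Differentiation in time gives $\mathcal Lv=0$ and $\mathcal Lv_t=2|\nabla v|^2$. The next lemma uses only this structure.

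**Lemma 3.** *Let $a$ and $v$ be smooth on $\overline{B_\rho}\times[-\rho/N,0]$, with $|a|\le N$ and $N\rho\ge1$. If $\mathcal Lv=0$ and $\mathcal Lv_t\ge|\nabla v|^2$, then*

$$v_t(0,0)\ge-C(d)N^3/\rho.$$

*Proof.* Replacing $v$ by $N^{-2}v(\omega/N,t/N^2)$, we may take $N=1$ and $\rho\ge1$. Put

$$w=v_t,\qquad \sigma=\rho-|\omega|-|t|,\qquad \hat\sigma=\min(\sigma,\sigma^4).$$

Let $z_0$ maximize $-\hat\sigma w$ on $\{\sigma\ge0,\ t\le0\}$. Since $\hat\sigma(0,0)=\rho$, it suffices to bound this maximum. We may assume that $m=-w(z_0)>0$ and $\sigma_0=\sigma(z_0)>0$.

Let $r=\kappa\min(1,\sigma_0)$, with $\kappa\le1/16$ to be chosen, and let $\delta=16r/\sigma_0\le16\kappa$. On $z_0+Q_r$ we have $\sigma\ge\sigma_0-2r$. By maximality,

$$-w\le(1-2r/\sigma_0)^{-4}m\le(1+\delta)m$$

there. So $W=w+(1+\delta)m$ is nonnegative, $W(z_0)=\delta m$, and $\mathcal LW\ge|\nabla v|^2$. By (A),

$$\frac1{|Q_r'|}\int_{z_0+Q_r'}\big(W+r^2|\nabla v|^2\big)\le C\delta m. \tag{10}$$

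Take a smooth $\chi\ge0$ supported in $z_0+Q_r'$, with $\int\chi=1$ and $\chi+r|\nabla\chi|\le C/|Q_r'|$. If $\kappa=\kappa(d)$ is small, the first term of (10) gives

$$\int\chi w\le C\delta m-m\le-m/2.$$

On the other hand, $w=\Delta v+a\cdot\nabla v$. Integration by parts and the second term of (10) give

$$\Big|\int\chi w\Big|=\Big|\int(a\chi-\nabla\chi)\cdot\nabla v\Big|\le Cr^{-2}\sqrt{\delta m}.$$

Hence $m\le C\delta r^{-4}\le C/(\sigma_0r^3)$, that is, $\hat\sigma(z_0)m\le C$. ∎

Lemma 3 presupposes a gradient bound. For measurable coefficients we obtain that bound from the lemma itself.

**Proposition 4.** *Let $U$ solve (4) in $B_{KT}(\omega_0)\times(t_0-T,t_0+T)$, where $K^2T\ge1$. Suppose that $|b|\le K$, $|g|\le K^2$ and $|U|\le AK^2T$ there. Then (6) holds at $(\omega_0,t_0)$ with a constant $C(d,A)$.*

*Proof.* By translation and parabolic scaling, take $(\omega_0,t_0)=0$, $K=1$ and $T\ge1$. For $z=(\omega,t)$ write $\|z\|=\max(|\omega|,|t|)$.

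We may assume that the coefficients are smooth. Indeed, mollify them and solve the linear equation in $\{\|z\|<3T/4\}$ with the parabolic boundary values of $Z$. By the $W^{2,1}_p$ estimate, these solutions $Z_n$ converge uniformly to $Z$. Interior estimates, applied also to their time derivatives, give local uniform convergence of $\nabla Z_n$, $\partial_tZ_n$ and $\partial_t^2Z_n$.

Put $\Lambda=|\nabla U|+|U_t|^{1/2}$ and $\sigma=1-2\|z\|/T$. Let $M=\sigma_1^2\Lambda_1$ be the maximum of $\sigma^2\Lambda$ on $\{\sigma\ge0\}$, attained at $z_1$. We claim that $M\le C$, and may assume $M\ge256$.

Set $\ell=\sigma_1T/4$. For $\|z-z_1\|\le\ell$ we have $\Lambda\le4\Lambda_1$, so $|a|\le9\Lambda_1$. Lemma 3 with $N=9\Lambda_1$ and $\rho=\ell/2$ gives

$$U_{tt}\ge-C\Lambda_1^3/\ell\qquad(\|z-z_1\|\le\ell/2).$$

Now apply (C) with $h=\ell\Lambda_1^{-3/2}\le\ell/4$. For $\|z-z_1\|\le\ell/4$ we obtain

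$$|U_t|\le\frac{CT}h+\frac{C\Lambda_1^3h}{\ell}\le\frac{C\Lambda_1^{3/2}}{\sigma_1}=\frac C{r^2},\qquad r:=\frac{M^{1/4}}{\Lambda_1}.$$

Here $r=\sigma_1^2M^{-3/4}\le\min(1,\ell/4)$. At the time of $z_1$, the function $Z$ solves the elliptic equation in (B) with $q=g-U_t$. Hence $|\nabla U(z_1)|\le C/r$. Together these bounds give $\Lambda_1\le C\Lambda_1M^{-1/4}$, which proves the claim.

Thus $\Lambda\le C$ for $\|z\|\le T/4$. Lemma 3, with $\rho=T/4$ and $N$ a large constant, gives $U_{tt}(0,0)\ge-C/T$. ∎

### 2.3 Proof of the main estimate

*Proof of Theorem 1.* We have $k\le K+|\omega|/(100T)$. For $0\le t\le4T$ put

$$\Phi=\frac{|\omega|^2}{16(5T-t)}+A_0K^2(T+t).$$

Then

$$\Phi_t-2|\nabla\Phi|^2\ge A_0K^2+\frac{|\omega|^2}{800T^2},\qquad 2k^2\le4K^2+\frac{|\omega|^2}{2500T^2},\qquad 0\le\Delta\Phi\le d.$$

For large $A_0=A_0(d)$ we therefore have $\Phi_t\ge\Delta\Phi+2|\nabla\Phi|^2+2k^2$, and also $\Phi(\cdot,0)\ge|U_0|$. So $e^{\Phi}$ is a supersolution and $e^{-\Phi}$ is a subsolution of the linear equation. By the maximum principle, the Dirichlet solutions $Z_n$ in $B_n$ satisfy

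$$e^{-\Phi}-\exp\Big(-\frac{n^2}{80T}+4T\sup_{B_n}k^2\Big)\le Z_n\le e^\Phi.$$

Letting $n\to\infty$ gives $|U|\le\Phi$. Proposition 4, with $(2K,T/4)$ in place of $(K,T)$, now gives (6).

To prove (7), let $F(t)=U(0,t)+C_1K^2t^2/(2T)$. On $[T/2,3T]$ this function is convex and $|F'|\le4C_1K^2$. Also $|U(\omega,t)-U(0,t)|\le C_1KR$ on $B_R$. For $h\le T/2$ and $t\in[T,2T]$, fact (C) yields

$$D_R(t)\le J(t)+\frac{4C_1KR}h,\qquad J(t):=\frac{F(t+h)-2F(t)+F(t-h)}h.$$

Since $0\le J(t)\le F'(t+h)-F'(t-h)$, we have $\int_T^{2T}J\,dt\le16C_1K^2h$.

Choose $h=8C_1KR/\varepsilon$. If $h\le T/2$, then $D_R>\varepsilon$ forces $J>\varepsilon/2$, and Chebyshev's inequality gives (7). Suppose instead that $h>T/2$. If $\varepsilon\ge2C_1K^2$, the set in (7) is empty. Otherwise $K^3R/\varepsilon^2\ge T/(32C_1^2)$, and (7) is trivial. ∎

*Proof of Corollary 2.* Take $k$ constant and sum (7) over dyadic intervals starting at $t=R$. This gives (8).

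For any $t_n\to\infty$, estimate (6) makes the functions $U(\omega,t_n+s)-U(0,t_n)$ uniformly Lipschitz on expanding domains. A subsequence converges locally, together with its time derivatives, to a Lipschitz solution $U^\infty$ of (2) on $\mathbb R^d\times\mathbb R$.

If $D_n(t_n)\le1/n$, then $U^\infty_s(\cdot,0)$ is a constant $E$, so $f=U^\infty(\cdot,0)$ solves (3). Solutions of the linear equation with exponential growth are unique, hence $U^\infty=f+Es$ for $s\ge0$. Consequently there is an $n$ such that $t\ge n$ and $D_n(t)\le1/n$ imply (9). Now apply (8). ∎

**Remark 5.** Lemma 3 does not use the Hopf–Cole transformation. Let $U$ be a smooth solution of $U_t=\Delta U+H(\omega,\nabla U)$, with $H$ smooth. Suppose that along the solution $\nabla U$, $U_t$ and $D_pH$ are bounded, and $D_p^2H\ge\theta I$ for some $\theta>0$. The lemma then applies to $v=\theta U_t$ and $a=D_pH$, and gives $U_{tt}\ge-C/t$ for $t\ge1$. Since (7) was derived from (6) alone, (8) holds for these equations too.

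## 3. Results without the noise term

Already for $\eta=0$ and $c=0$, the bound (8) is optimal in each of $T$, $R$ and $\varepsilon$. We send a sequence of slow shocks through the origin, in the spirit of the recurring shock mergers of [10]. It suffices to take $d=1$.

**Proposition 6.** *For $0<\varepsilon\le1/2$ there is a solution with $0\le U_0\le|\omega|+C$, where $C$ is absolute, such that for every $R\ge1$*

$$\liminf_{T\to\infty}\frac{|\{0<t\le T:D_R(t)>\varepsilon\}|}{\log T}\ge\frac R{6\varepsilon^2}.$$

*Proof.* Let $r_i=\big(\frac{1+\varepsilon}{1-\varepsilon}\big)^i$ and $s=t+1$. Consider the solution of the heat equation

$$Z=1+\frac{\varepsilon}{\sqrt s}\sum_{i\ge0}e^{\varphi_i},\qquad \varphi_i=r_i-\frac{(\omega-(-1)^ir_i)^2}{4s}.$$

At $s=1$ we have $\varphi_i\le|\omega|+y_i-y_i^2/4$, where $y_i=r_i-|\omega|$. The $y_i$ are at least $2\varepsilon$ apart, which gives the bound on $U_0$.

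Next, $\varphi_i(0,s)=s-(r_i-2s)^2/(4s)$. At $s_j=(r_j+r_{j+1})/4$, the exponents with $i=j$ and $i=j+1$ both equal $(1-\varepsilon^2)s_j$. For bounded $\omega$ and $\tau=s-s_j$, the sum of all other terms is smaller by a factor exponential in $s_j$. Expanding the two leading exponents, we find that, up to the reflection $\omega\to-\omega$,

$$U(\omega,s_j-1+\tau)-U(0,s_j-1)\to\varepsilon\omega+(1+\varepsilon^2)\tau+\log\cosh(\omega+2\varepsilon\tau)$$

locally uniformly. The derivatives converge too, by interior estimates.

The limiting velocity is $1+\varepsilon^2+2\varepsilon\tanh(\omega+2\varepsilon\tau)$. For $|\tau|\le R/(4\varepsilon)$, its oscillation on $[-R,R]$ is at least $4\varepsilon\tanh\frac12>\varepsilon$. So each large $j$ contributes an interval of length $R/(2\varepsilon)$. At least $(1-o(1))\log T/(3\varepsilon)$ of these intervals lie before $T$. ∎

## 4. Results with various noise terms

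### 4.1 Power-law terms

Some growth restriction is necessary. For the term $\eta=a\omega$ of [2], flat initial data give $U=a\omega t-act^2/2+a^2t^3/3$. Then $D_R\equiv2|a|R$, so the Airy profiles found there are never approached. The exact threshold is lower than linear growth.

**Theorem 7.**

*(i) Let $\eta$ be locally bounded with $\eta=o(|\omega|^{1/2})$, and let $U_0$ have at most linear growth. For all $d$, $c$, $R$ and $\varepsilon$, the set $\{t:D_R(t)>\varepsilon\}$ has density zero.*

*(ii) Let $d=1$, $c=0$ and $\eta=|\omega|^{1/2}$, and take the Lipschitz datum $U_0=-\omega_+^{1/4}\sin^2\sqrt{\omega_+}$. Then $\{t:D_1(t)>1/200\}$ has positive lower density.*

*Proof.* In (i) we can take $k=o(|\omega|^{1/4})$. Then $K_T=o(T^{1/3})$, and (7) gives the claim.

For (ii) we show that $U(1,t)-U(-1,t)$ keeps oscillating. Fix a large $t$ and put $P=(3t/4)^{1/3}$. For $0\le s\le t$, define $p(s)\in[0,P]$, $\gamma(s)$ and $q(s)$ by

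$$t-s=2P^2p-\tfrac23p^3,\qquad \gamma=(P^2-p^2)^2,\qquad q=P^4p-\tfrac15p^5.$$

Then $\dot\gamma=2p$, $\dot p=-1/(2\sqrt\gamma)$ and $\dot q=-p^2-\sqrt\gamma/2$. The function $\gamma$ is concave and runs from $0$ to $P^4$, so $\gamma(s)\ge3Ps/4$. Put $S=q(0)=4P^5/5$.

The tangent line $\ell_s(z)=\sqrt\gamma/2-\dot pz$ satisfies $\sqrt z\le\ell_s(z)$ for $z\ge0$. For all real $z$,

$$\ell_s(z)-|z|^{1/2}\le\min\Big(\frac{|z-\gamma|}{2\gamma^{1/2}},\frac{(z-\gamma)^2}{2\gamma^{3/2}}\Big). \tag{11}$$

Let $\beta_s$ be a Brownian motion of variance $2s$, and let $X_s=\omega+\beta_s$ with $|\omega|\le1$. Then

$$Z(\omega,t)=\mathbb E\exp\Big(\int_0^t|X_s|^{1/2}ds+U_0(X_t)\Big).$$

The process $M_s=\exp\big(\int_0^s\ell_r(X_r)\,dr+p(s)X_s+q(s)\big)$ is a martingale with $M_0=e^{S+P\omega}$. Under the measure with density $M_t/M_0$, the path $X$ has the law of $\omega+\gamma+\beta$.

*Lower bound.* Apply Jensen's inequality under this measure. The expected loss in (11) is at most $C(Ps)^{-1/2}$ for $s\le1$, and at most $CP^{-3/2}s^{-1/2}$ for $s\ge1$. Its integral over $[0,t]$ is bounded. Using also the reflected path, we get

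$$U(\omega,t)\ge S\pm P\omega+\mathbb E\,U_0(\omega\pm P^4+\beta_t)-C. \tag{12}$$

With the lower sign the expectation is bounded, so $U(\omega,t)\ge S-P\omega-C$.

*Upper bounds.* Put $\bar p=p+P^{-4}$ and

$$\bar q(s)=\int_s^t\Big(\bar p^2+\frac{\sqrt\gamma}2+\frac{|\dot p|}{\bar p}\Big)\le q(s)+2+\log(1+P^5).$$

Since $y\tanh y\ge|y|-1$, the function $e^{\bar q(s)}\cosh(\bar p(s)z)$ is a supersolution in the variables $(z,t-s)$. Initially it is at least $1\ge e^{U_0}$. Therefore

$$Z(z,t-s)\le CP^5e^{q(s)+p(s)|z|}\qquad(|z|\le1). \tag{13}$$

In particular, $U(-1,t)=S+P+O(\log P)$, and $|U(\omega,t)-S|\le2P$ for $|\omega|\le1$.

Now take $\omega=1$ and let $\zeta$ be the first zero of $X$. Before $\zeta$ we have $|X_s|^{1/2}\le\ell_s(X_s)$. The Markov property and (13) give

$$Z(1,t)\le\mathbb E\big[M_te^{U_0(X_t)}\big]+CP^5\,\mathbb E[M_\zeta;\zeta\le t].$$

The path $1+3Ps/4+\beta_s$ reaches zero with probability $e^{-3P/4}$. Hence

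$$Z(1,t)\le e^{S+P}\Big(\mathbb E\,e^{U_0(1+P^4+\beta_t)}+CP^5e^{-3P/4}\Big). \tag{14}$$

*Oscillation.* Let $t_j$ be the time at which $P^2=j\pi/2$. Then $t_{j+1}-t_j\sim\pi P$.

For even $j$ we have $|U_0(z)|\le z_+^{1/4}(z-P^4)^2/P^4$. The expectation in (12) with the upper sign is then bounded, so $U(1,t_j)\ge S+P-C$.

For large odd $j$ we have $U_0(z)\le-P/2$ when $|z-P^4|\le P^2/2$, and $\mathbb P(|1+\beta_t|>P^2/2)\le2e^{-P/25}$. By (14), $U(1,t_j)\le S+P-P/30$.

Thus $U(1,t)-U(-1,t)$ changes by at least $P/30-o(P)$ between $t_j$ and $t_{j+1}$. For large $j$, the mean of $D_1$ on this interval is at least $1/100$.

It remains to check that $D_1$ is bounded. Here $K_t\le CP$ and $d^2S/dt^2=1/(2P)$, so (6) gives $(U-S)_{tt}\ge-C/P$. Fact (C) with $h=P$ then gives $|(U-S)_t|\le C$ on $[-1,1]$. Hence $D_1>1/200$ on a fixed fraction of each interval. ∎

### 4.2 Gaussian white and colored noise

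In [2] the colors label the deterministic functions $\omega^n$. Here we treat random noise: $\eta$ is a centered Gaussian field with spectral density $|\xi|^n$. It is understood modulo an additive constant, which does not affect $D_R$.

**Theorem 8.** *Let $-1-d<n<2-d$. Almost surely, for every $c$, every $U_0$ of at most linear growth and all $R,\varepsilon>0$, the set $\{t:D_R(t)>\varepsilon\}$ has density zero. If also $n>-d$, its measure in $[0,T]$ is $O((\log T)^{5/2})$.*

On the line this covers all colors strictly between brown ($n=-2$) and blue ($n=1$).

*Proof.* Write $\eta=\eta_1+\eta_2$, where $\eta_1$ contains the frequencies $|\xi|\le1$ and $\eta_1(0)=0$. Choose $\alpha\in[0,1/2)$ with $2\alpha+n>-d$. Then $\operatorname{Var}\eta_1(\omega)\le C|\omega|^{2\alpha}$, and $\nabla\eta_1$ is smooth and stationary.

Put $\phi=(1-\Delta)^{-1}\eta_2$. The spectral density of $\nabla\phi$ is at most $|\xi|^{n-2}\mathbf 1_{|\xi|>1}$, which has a finite moment of some positive order. So $\phi$ is stationary and $C^1$.

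Gaussian concentration on unit cubes and the Borel–Cantelli lemma give, with a random constant,

$$(1+|\omega|)^{-\alpha}|\eta_1|+|\phi|+|\nabla\phi|\le C\sqrt{\log(2+|\omega|)}.$$

As usual for distributional noise, (2) means that $U-\phi$ solves (4) with

$$b=2\nabla\phi-c,\qquad g=\eta_1+\phi+|\nabla\phi|^2-c\cdot\nabla\phi.$$

Subtracting $\phi$ does not change $U_t$. Condition (5) holds with $k=C(1+|\omega|)^{\alpha/2}\sqrt{\log(2+|\omega|)}$, so $K_T=o(T^{1/3})$. If $n>-d$, take $\alpha=0$, which gives $K_T=O(\sqrt{\log T})$. Sum (7) over dyadic intervals. ∎

For white noise on the line $\Sigma=\infty$, so no global traveling wave exists. The profile nevertheless solves (3) locally, with small error, at most times.

### 4.3 Bounded terms with a mean growth velocity

**Theorem 9.** *Let $\eta$ and $U_0$ be bounded, and suppose that $U(0,t)/t\to E$.*

*(i) In every dimension, $U_t\to E$ uniformly on $|\omega|\le R(t)$, for any $R(t)=o(t)$. Every limit point of $U(\cdot,t)-U(0,t)$ solves (3).*

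*(ii) If $d=1$, $c\ne0$ and $E>E_*$, then $U(\cdot,t)-U(0,t)$ converges locally uniformly to a single wave.*

*Proof.* By the gradient bound, $U(\omega,s)=Es+o(t)$ for $|\omega|\le R(t)$ and $|s-t|\le t/2$. Fact (C) with $h=\delta t$ gives $|U_t-E|\le C\delta+o(1)/\delta$. This proves (i), with compactness as in Corollary 2.

For (ii), take $c>0$ by symmetry. The function $Y=\exp(U-c\omega/2+c^2t/4)$ solves $Y_t=Y''+\eta Y$. Put $\mu=E+c^2/4$ and fix $\mu_1\in(\Sigma,\mu)$. By (i), $e^{-\mu_1s}Y(0,s)$ is eventually increasing. Hence

$$Y(0,t-s)\le Ce^{-\mu_1s}Y(0,t)\qquad(0\le s\le t).$$

The resolvent kernel at $\mu_1$ provides a positive solution $\psi_1\in L^2(0,\infty)$ of $\psi_1''+\eta\psi_1=\mu_1\psi_1$ with $\psi_1(0)=1$.

For $\omega>0$, split the Feynman–Kac formula for $Y(\omega,t)$ at the first zero $\zeta$ of the path. Since $Y(\cdot,0)\in L^2(0,\infty)$, paths with $\zeta>t$ contribute at most $Ce^{\Sigma t}$ for $t\ge1$. By optional stopping, the other paths contribute at most

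$$CY(0,t)\,\mathbb E\Big[e^{\int_0^\zeta(\eta(X_s)-\mu_1)ds};\zeta\le t\Big]\le CY(0,t)\psi_1(\omega).$$

Now $Y(0,t)=e^{\mu t+o(t)}$. So every limit point $\psi$ of $Y(\cdot,t)/Y(0,t)$ lies in $L^2(0,\infty)$. By (i), it solves $\psi''+\eta\psi=\mu\psi$ with $\psi(0)=1$. For bounded $\eta$, two such solutions have zero Wronskian, so $\psi$ is unique. ∎

**Remark 10.** Let $\Gamma$ be the heat kernel of $\Delta+b\cdot\nabla+g$ with smooth bounded coefficients, and let $E=\lim t^{-1}\log\Gamma(x,y,t)$. Aronson's Gaussian bounds verify the hypotheses of Proposition 4 for $\log\Gamma$ at large times. The proof of (i) then gives

$$\Gamma(x,y,t+s)/\Gamma(x,y,t)\to e^{Es},$$

with no symmetry assumption. This is the hypothesis of [13, Lemma 2.2]. For these operators, Davies' conjecture that $\Gamma(x,y,t)/\Gamma(0,0,t)$ converges therefore holds whenever the operator and its adjoint each have a unique positive solution at level $E$, up to a factor.

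### 4.4 Lorentzian and other decaying terms

**Corollary 11.** *Let $\eta$ and $U_0$ be bounded, and let $\eta\to0$ at infinity, at any rate. Then $U_t\to\max(0,E_*)$ locally uniformly, and all limit profiles are waves. If $d=1$ and $c\ne0$, the profile converges to a single wave.*

*Proof.* Jensen's inequality in the Feynman–Kac formula gives $\liminf U(0,t)/t\ge0$. Comparison with principal Dirichlet eigenfunctions of large balls gives $\liminf U(0,t)/t\ge E_*$.

Let $E'>\max(0,E_*)$, and let $f$ solve (3) with $E=E_*$. For large $A$, the function $e^{E't}(1+Ae^f)$ is a supersolution of the linear equation, because $E'-\eta+A(E'-E_*)e^f\ge0$. So the mean velocity is $\max(0,E_*)$, and Theorem 9(i) applies.

Let $d=1$ and $c\ne0$. If $E_*<0$, use Theorem 9(ii). If $E_*\ge0$, then $\Sigma>0$ is an isolated eigenvalue. The positive solution at that level is unique up to a factor [19], so there is only one limit profile. ∎

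This covers the Lorentzian term of [2] for all parameters, and the Gaussian and exponential terms left unsolved there. It also covers $a/\omega$ and $a/\omega^2$ once they are cut off near the origin.

### 4.5 Periodic and stationary random terms

Let $\eta$ be a uniformly bounded, uniformly Lipschitz, stationary ergodic field, and let $U_0$ be bounded. By [7, 8], $U(0,t)/t$ converges almost surely to a constant $E(c)$. Theorem 9 strengthens this to convergence of the instantaneous velocity $U_t$, in every dimension and with no mixing assumption. It also shows that every limit profile is a wave.

For $d=1$ and $c\ne0$, the profile converges whenever $E(c)>E_*$. Since $E(c)\ge\inf\eta$ and $\Sigma\le\sup\eta$, this holds in particular when $c^2>4(\sup\eta-\inf\eta)$. The periodic case, which includes the term $a\sin\omega$ of [2], is classical for periodic data [4].

## 5. Conclusions

For every bounded moving noise term, in every dimension, the traveling-wave Ansatz describes the KPZ interface locally for all but $O(\log T)$ of the time up to $T$. The bound is optimal in the time horizon, the window size and the accuracy. The Ansatz remains valid at a set of times of density one for terms that are $o(|\omega|^{1/2})$, and it can fail at the exponent $1/2$.

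Convergence to a single wave is false in general, by Section 3. We proved it only in the one-dimensional cases of Sections 4.3–4.5. We have not treated the endpoints of Theorem 8, which include two-dimensional white noise, or the singularities of $a/\omega$ and $a/\omega^2$ at the origin.
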